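# A First-Order Phase Transition Obstructs Metropolis-Coupled MCMC on Phylogenetic Tree Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian phylogenetics explores tree space with local moves such as subtree-prune-regraft (SPR), and uses heated chains (Metropolis coupling) to cross the bottlenecks it meets. Existing proofs of exponentially slow mixing concern unheated chains and data that violate the assumed model.

We show that the standard treatment of rate variation creates a bottleneck for heating itself, even when the model is correct. Take any reversible substitution model with two or more discrete rate categories, such as GTR+Γ, any true tree on $n$ taxa with branch lengths in a fixed positive interval, and at least polylogarithmically many sites. We prove that the tempered posterior has a first-order phase transition: the prior and the posterior are separated by a set of mass $\exp(-n/\log^C n)$ at every temperature. In equilibrium, no replica of a sampler with local moves travels between the two in fewer than $\exp(n^{1-o(1)})$ steps. When the slowest rate is well separated from the others, we give instances with mixing time $\exp(\Omega(n\log n))$ for every choice of temperatures. When the fastest category is saturated, a sampler started from the prior still has the prior distribution after exponentially many steps.

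## 1 Introduction

Posterior distributions on phylogenetic trees are usually approximated by Markov chain Monte Carlo (MCMC). A chain alters a few branch lengths at a time and changes the topology by nearest neighbor interchange (NNI), SPR, or tree bisection and reconnection (TBR). Whidden and Matsen found that posteriors from real data often have peaks separated by bottlenecks in the SPR graph [17]. They then studied the Ricci-Ollivier curvature of this graph without data, and proposed bottlenecks caused by a likelihood as the next problem [18].

Without data, natural walks on trees mix in polynomial time [1, 13], and Féray and Teyssier recently found the exact order for Aldous's chain [6]. Much less is known with data. Štefankovič and Vigoda proved fast SPR mixing for a single rate, very short branches and very long sequences [15]. Mossel and Vigoda proved that mixing can take time exponential in the sequence length [11]; see also [14]. Those examples have five taxa and fit one tree to data from a mixture of two. Ronquist et al. replied that such conditions are artificial and that correcting the model would solve the problem [12].

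The usual remedy for bottlenecks is Metropolis coupling, or parallel tempering [2, 7]. Several chains run with the likelihood raised to different powers and exchange states. Its performance is commonly measured by how often a state makes the round trip between the prior and the posterior [16]. The same path of distributions is used to estimate marginal likelihoods [8, 20]. Tempering is known to fail at the first-order transition of the mean-field Potts model [3] and on certain Gaussian mixtures [19]. We know of no earlier proof that it fails on a phylogenetic posterior.

In this paper, we show that a first-order transition is always present when rate variation is modelled by finitely many categories, as in Yang's discrete gamma model [21]. The result (Theorem 5.3) holds for every true topology and every reversible rate matrix, and the model parameters may be estimated along with the tree. It rules out round trips for every temperature ladder (Corollary 5.4).

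The mechanism is as follows. On a large tree, one category dominates the likelihood of each site, so the log-likelihood is close to a maximum of smooth functions. A hot chain cannot tell slow sites from fast ones, whereas a cold chain classifies them correctly. Any path between the two passes through a tie between categories. The main work is to prove that ties are exponentially unlikely at all intermediate temperatures, without computing the tempered posterior there. That large trees reveal the rates of individual sites, through agreements between nearby leaves, is an idea of Mossel and Roch [10]. The step from a first-order transition to slow tempering follows Bhatnagar and Randall [3].

We then give two families of correctly specified models in which the cold chain fails whatever temperatures are used (Theorems 6.2 and 6.3). In the second, curvature at typical pairs of trees does not detect the obstruction. All proofs are in the appendix.

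## 2 Preliminaries

A *topology* $\tau$ is an unrooted binary tree with $n\ge5$ labelled leaves. Its branch lengths $t_e$ lie in a fixed interval $[f,g]$ with $0<f<g$. *Distance* in a tree means the number of edges.

A *parameter* $\xi=(Q,r,w)$ consists of an irreducible reversible rate matrix $Q$ on $q\ge2$ symbols with stationary law $\pi$, rates $0<r_1<\dots<r_K$ with $K\ge2$, and positive weights $w_k$ summing to one. It ranges over a compact set $\Xi$ of such triples. For example, $\Xi$ may be a single point, or a compact family of GTR+Γ models with unknown shape.

A *state* is a triple $y=(\tau,t,\xi)$. Put $W_t(a,a')=e^{tQ}(a,a')/\pi(a')$. The probability of a site pattern $x$ in category $k$ is
$$P_{y,k}(x)=\sum_{\sigma}\prod_{v}\pi(\sigma_v)\prod_{e=uv}W_{r_kt_e}(\sigma_u,\sigma_v),\tag{1}$$
where $\sigma$ runs over the extensions of $x$ to all nodes. To *delete* an edge is to replace its factor by 1. The likelihood of sites $x^1,\dots,x^N$ is
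$$L(y)=\prod_{j=1}^N\sum_{k=1}^Kw_kP_{y,k}(x^j).$$

Under the prior $\mu_0$, the topology is uniform, the lengths are i.i.d. with a density bounded above and away from zero on $[f,g]$, and $\xi$ has any law on $\Xi$. These components are independent. The *tempered posterior* is $\mu_\beta\propto L^\beta\mu_0$ for $0\le\beta\le1$. We always write $b=\beta N$.

**The model is correctly specified throughout.** The sites are drawn independently from a state $y^*=(\tau^*,t^*,\xi^*)$, where $\tau^*$ and $t^*$ are arbitrary and $\xi^*$ is a fixed point in the support of the prior. The *class* of a site is the category that generated it, and $P_i^*=P_{y^*,i}$.

Positive constants $c,C$ may change from line to line. They depend only on $\Xi$, $\xi^*$ and the priors on lengths and parameters. All statements are for sufficiently large $n$. "With high probability" refers to the data, as $n\to\infty$.

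A move from $y$ to $y'$ is *$\delta$-local* if deleting at most $\delta n$ edges from each leaves the same forest, ignoring components without leaves, and if corresponding lengths and the entries of the parameters differ by at most $\delta$. Every NNI, SPR or TBR move, with arbitrary new lengths on the affected edges, is $(7/n)$-local.

A *ladder* is a sequence $0\le\beta_1\le\dots\le\beta_m=1$. A *$\delta$-local sampler* is any Markov chain on $m$-tuples of states that preserves $\Pi=\bigotimes_i\mu_{\beta_i}$, and in which each step makes a $\delta$-local move in every coordinate and then permutes the coordinates. A *replica* is a state followed through these permutations. Proposals may depend on the data, and the chain need not be reversible. The *mixing time* is the number of steps needed, from the worst start, to come within total variation distance $1/4$ of $\Pi$.

## 3 The log-likelihood is close to a maximum over categories

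We begin with two properties of a single site.

**Lemma 3.1.** *For all $y,k,x$:*

(i) *$|\log P_{y,k}(x)|\le Cn$;*

(ii) *changing one entry of $x$, or deleting one edge, changes $\log P_{y,k}(x)$ by at most $C$;*

(iii) *a $\delta$-local move changes it by at most $C\delta n$.*

**Lemma 3.2.** *There is a constant $\theta<1$ such that the following hold for $x\sim P_{y,k}$.*

(i) *If changing one entry of $x$ changes $\varphi(x)$ by at most 1, then $\Pr(|\varphi-\mathbb E\varphi|\ge\delta n)\le4\exp(-c\delta^Cn)$ for $0<\delta<1$.*

(ii) *The joint law of at most $M$ leaves at pairwise distance greater than $2D$ is within total variation distance $2M\theta^D$ of independent draws from $\pi$.*

Let $\ell_{ik}(y)=\mathbb E_{x\sim P_i^*}\log P_{y,k}(x)$. This measures how well category $k$ explains class $i$. Define
$$F(y)=\sum_iw_i^*\max_k\ell_{ik}(y),\qquad \Psi(y)=\min_{i\ne k}\bigl(\ell_{ii}(y)-\ell_{ik}(y)\bigr).$$
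The function $\Psi$ is our order parameter. It is positive exactly when every class is best explained by its own category. The function $F$ approximates the log-likelihood uniformly.

**Lemma 3.3.** *Fix $A>0$ and put $\eta=\log^{-A}n$. There is $A'$ such that, if $N\ge\log^{A'}n$, then with high probability*
$$\sup_y\bigl|N^{-1}\log L(y)-F(y)\bigr|\le\eta n.\tag{2}$$

## 4 Hot and cold chains classify sites differently

Call two leaves a *near pair* if their distance is at most three.

**Lemma 4.1.** *Every topology has the following properties.*

(i) *At least $n/2$ leaves belong to near pairs, and there are at least $n/16$ near pairs joined by node-disjoint paths.*

(ii) *For $2\le M\le n$, deleting at most $4n/M$ suitable edges leaves components of at most $M$ nodes each.*

We call the components in (ii) *blocks*, and fix one choice of them for each unlabelled tree shape. We regard a topology as a shape together with a labelling, chosen uniformly among those that give this topology. A block is *$D$-crowded* if two of its leaves are within distance $2D$ in the true tree $\tau^*$.

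**Lemma 4.2.** *Let $\nu$ be a probability measure whose density with respect to $\mu_0$ changes by a factor of at most $\lambda$ when two leaf labels are exchanged. For $1\le j\le n/4$,*
$$\nu(\text{at least } j\text{ blocks are } D\text{-crowded})\le(6eM4^D\lambda/j)^j.$$

On an uncrowded block, all classes look alike. This controls $\Psi$ at high temperature.

**Lemma 4.3.** *There is $c_1>0$ such that for every fixed $A>0$, all data and all $b\le c_1\log n$,*
$$\mu_\beta(\Psi\ge\eta n)\le\exp(-c\eta^2n).$$

At low temperature, the classes are identified with a linear margin.

**Lemma 4.4.** *There is $C_1$, independent of $A$, such that if (2) holds and $b\ge C_1\log n$, then $\mu_\beta(\Psi<cn)\le n^{-n}$.*

## 5 Ties between categories form a bottleneck

### 5.1 Two categories respond differently to branch lengths.

The *gadget* of a near pair $u,v$ consists of the path between them and the one or two *side edges* at its inner nodes. It has $d=3$ or $d=5$ edges. The rest of the tree enters (1) through the partial likelihood vectors at the far ends of the side edges. We scale these vectors to sum to one and call them the *messages* $z$.

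Up to a factor that does not depend on the gadget's lengths $t$, the probability $P_{y,k}(x)$ equals $\Lambda(r_kt;x_u,x_v,z)$. For $d=5$,
$$\Lambda(t;x_u,x_v,z)=\sum_{a,a'}\pi(a)\pi(a')W_{t_1}(x_u,a)W_{t_2}(a,a')W_{t_3}(a',x_v)\,\frac{(e^{t_4Q}z_1)(a)}{\pi\cdot z_1}\,\frac{(e^{t_5Q}z_2)(a')}{\pi\cdot z_2}.$$
For $d=3$ there is one inner node and one message.

**Lemma 5.1.** *Fix $c_0>0$. There are $p\ge1$ and $c,h_0>0$ with the following property. Let $\xi\in\Xi$ and $k\ne l$, and let $(x_u,x_v,z,z')$ have any law with $\Pr(x_u\ne x_v)\ge c_0$. Then*
$$G(t)=\mathbb E\bigl[\log\Lambda(r_kt;x_u,x_v,z)-\log\Lambda(r_lt;x_u,x_v,z')\bigr]$$
*satisfies $\max G-\min G\ge ch^p$ on every axis-parallel cube of side $h\le h_0$ in $[f,g]^d$.*

Many distant gadgets together turn this small effect into an exponential one. For $i\ne k$, put
$$F^0=\sum_{i'}w_{i'}^*\ell_{i'i'},\qquad F^{ik}=F^0-w_i^*(\ell_{ii}-\ell_{ik}).$$
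These correspond to the correct classification and to one that sends class $i$ to category $k$. Both are at most $F$.

**Lemma 5.2.** *There are $b_0$ and $C_2$ such that for $b_0\le b\le\log^2n$ and $i\ne k$,*
$$\int e^{b(F^0+F^{ik})/2}\,d\mu_0\le\exp(-nb^{-C_2})\Bigl(\int e^{bF^0}d\mu_0\int e^{bF^{ik}}d\mu_0\Bigr)^{1/2}.$$

### 5.2 The phase transition.

Take $A=C_2+2$ and $\eta=\log^{-A}n$. Divide the states into a hot phase, a barrier and a cold phase:
$$\mathcal H=\{\Psi<\eta n\},\qquad\mathcal B=\{\eta n\le\Psi\le2\eta n\},\qquad\mathcal C=\{\Psi>2\eta n\}.$$
Call $\beta$ *hot* if $\beta N\le c_1\log n$ and *cold* if $\beta N\ge C_1\log n$. We can now state the main result.

**Theorem 5.3.** *There is $C_0$ such that, if $N\ge\log^{C_0}n$ and $\gamma=n/\log^{C_0}n$, then with high probability:*

(i) *$\mu_\beta(\mathcal H)\ge1-e^{-\gamma}$ for every hot $\beta$, including $\beta=0$;*

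(ii) *$\mu_\beta(\mathcal C)\ge1-e^{-\gamma}$ for every cold $\beta$, including $\beta=1$;*

(iii) *$\mu_\beta(\mathcal B)\le e^{-\gamma}$ for every $\beta\in[0,1]$;*

(iv) *no $(\log^{-C_0}n)$-local move joins $\mathcal H$ to $\mathcal C$.*

By continuity, there is a $\beta=\Theta(\log n/N)$ at which each phase has mass $1/2-o(1)$, while the states between them are exponentially rare. This is the sense in which the transition is first-order.

**Corollary 5.4.** *Suppose that the conclusions of Theorem 5.3 hold. Consider any $(\log^{-C_0}n)$-local sampler on any ladder of $m$ temperatures.*

(i) *Started from $\Pi$, the probability that some replica visits both a hot and a cold temperature within $s$ steps is at most $m(s+1)e^{-\gamma}$.*

(ii) *If $\beta_1$ is hot, then either the Metropolis swap between some two adjacent temperatures has equilibrium acceptance probability below $e^{-\gamma/2}$, or the mixing time is at least $e^{\gamma/2}/(16m)-1$.*

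## 6 Models that defeat every ladder

Corollary 5.4 cuts the cold chain off from the hot chains. The cold chain might still find the posterior alone, or with mild heating. We now give models in which it does not, using a standard trapping argument.

**Lemma 6.1.** *Let $\mathcal L\subseteq\mathcal D$ be sets of states such that no allowed move leads from $\mathcal D\setminus\mathcal L$ out of $\mathcal D$. Start a sampler from $\nu=\bigotimes_i\mu_{\beta_i}(\cdot\mid\mathcal D)$. Its law after $s$ steps is within total variation distance $s\sum_i\mu_{\beta_i}(\mathcal L\mid\mathcal D)$ of $\nu$.*

Our first example has fixed rates. It uses the $q$-state Jukes-Cantor model, scaled so that $W_t(a,a')=1+e^{-t}(q\mathbf 1_{a=a'}-1)$.

**Theorem 6.2.** *For all $q,K\ge2$ there is $R_0$ with the following property. Fix this model with known equal weights and known rates $1=r_1<\dots<r_K$, where $R=r_2\ge R_0$. Let $[f,g]=[1/R,2]$, and let the true tree have any topology and any lengths in $[1,2]$. There are $c,C,\delta>0$ such that, if $N\ge\log^Cn$, then with high probability every $\delta$-local sampler on every ladder of $m$ temperatures has mixing time at least $n^{cn}/(2m)$.*

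The quantity $n^{cn}$ is at least a fixed power of the number of topologies. After rescaling time, the theorem applies to the discrete gamma model with any sufficiently small shape, since $r_2/r_1\to\infty$ as the shape tends to zero.

Mixing time refers to the worst start. If the fastest category is saturated, random starts fail as well.

**Theorem 6.3.** *Fix $Q$, $w$ and $r_1<\dots<r_{K-1}$, and suppose that all parameters are known. There are $c,C,\delta>0$, independent of $r_K$, with the following property. Suppose*
$$C\log n\le N\le e^{cn},\qquad m\le e^{cn},\qquad C\log(mnN)\le r_K\le\infty.$$
*Then with high probability:*

(i) *the posterior is at total variation distance $1-o(1)$ from the prior;*

(ii) *every $\delta$-local sampler on every ladder of $m$ temperatures, started from $\mu_0^{\otimes m}$, has law within $o(1)$ of $\mu_0^{\otimes m}$ at each time $s\le e^{cn}$.*

*The same holds when $f=g$.*

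When $f=g$, the states are the vertices of the unrooted SPR graph. Consider the Metropolis-Hastings walk that proposes a uniform SPR neighbor. The curvature of two trees is one minus the ratio of the transportation distance between their one-step laws to their SPR distance [18].

**Corollary 6.4.** *In the setting of Theorem 6.3 with $f=g$, the following holds with high probability. Outside an exponentially small fraction of topologies, every pair has the same curvature for the posterior walk as for the data-free walk, up to $O(1/n)$.*

## 7 Conclusion and future work

Discrete rate categories put a first-order phase transition between the prior and the posterior. The resulting bottleneck requires neither conflicting genes nor a misspecified model, and it grows with the number of taxa. For some models it traps the cold chain under every ladder.

Our results are asymptotic, and the compactness argument in Lemma 5.1 gives no explicit exponent. We therefore do not know at what number of taxa the effect becomes visible. Theorem 5.3 also does not say that an unheated chain is always slow.

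Three extensions remain open: priors on branch lengths with support $(0,\infty)$, continuous rate distributions, and moves that change all lengths or the rates by a large amount at once. The last two lie outside our argument and are natural places to look for samplers that avoid the transition.

## A Supplementary Proofs

We use three classical results.

- **McDiarmid [9].** Suppose that a function of $J$ independent variables changes by at most $B$ when one variable changes. It then deviates from its mean by $u$ or more with probability at most $2\exp(-2u^2/(JB^2))$.
- **Birkhoff [4].** The Hilbert distance between positive vectors is $\max_{a,a'}\log(z_az'_{a'}/z_{a'}z'_a)$. A matrix with entries in $[c,1]$ contracts it by a factor less than one that depends only on $c$.
- **Method of types [5].** Under the product law $\pi^n$, the set of patterns with a given empirical distribution $\hat\pi$ has mass at least $(n+1)^{-q}e^{-n\mathrm{KL}(\hat\pi\|\pi)}$.

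We also use the following bound on prior mass. Fix $\delta>0$ and a state with parameter $\xi^*$. Its *$\delta$-box* consists of the states with the same topology whose lengths and parameter entries are within $\delta$ of its own. There are at most $(2n)^n$ topologies, so
$$\mu_0(\delta\text{-box})\ge(2n)^{-n}c(\delta)^n\ge n^{-2n}.\tag{3}$$

**Proof of Lemma 3.1.** By irreducibility and compactness, every factor in (1) lies in $[1/C,C]$, and its logarithm is Lipschitz in the length and the parameter. Each term has $O(n)$ factors, and there are at most $q^n$ terms. This gives (i) and (ii). For (iii), delete the exceptional edges from both states. Components without leaves contribute a factor 1. Compare the remaining expressions term by term. ∎

**Proof of Lemma 3.2.** Choose $\theta<1$ with $W_{r_kt}\ge1-\theta$ for all allowed arguments. Root the tree at an internal node. Realize the transition matrix of each edge by an independent random map on the symbols that is constant with probability at least $1-\theta$. Add an edge above the root whose map is constant with value drawn from $\pi$.

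Let $x'_v$ be the result of applying to a fixed symbol the last $D$ maps above leaf $v$, or all of them if there are fewer. Let $U$ count the leaves for which none of these maps is constant. Then $x$ and $x'$ differ in at most $U$ entries, and each leaf is counted with probability at most $\theta^D$.

For (i), take the least $D$ with $\theta^D\le\delta/4$. One map affects $U$ and $\varphi(x')$ by at most $2^D$. By McDiarmid's inequality, both are within less than $\delta n/4$ of their means, except with probability $4\exp(-c\delta^2n4^{-D})$. The claim follows from
$$|\varphi(x)-\mathbb E\varphi(x)|\le|\varphi(x')-\mathbb E\varphi(x')|+U+\mathbb EU.$$

For (ii), the given leaves use disjoint sets of maps, so their values $x'_v$ are independent. Each differs from $x_v\sim\pi$ with probability at most $\theta^D$. ∎

**Proof of Lemma 3.3.** It suffices to obtain an error of $C\eta n$, since we may increase $A$. Take all topologies, with lengths and parameters in nets of mesh $1/n$. This gives at most $e^{Cn\log n}$ states. By Lemma 3.1, passing to this net changes both functions in (2) by $O(1)$.

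Fix $y$ in the net. Call a site $x$ of class $i$ *atypical* if $|\log P_{y,k}(x)-\ell_{ik}(y)|>\eta n$ for some $k$. By Lemmas 3.1 and 3.2, sites are independently atypical with probability at most $C\exp(-c\eta^Cn)$. The probability that some state in the net has at least $\eta N$ atypical sites is at most
$$e^{Cn\log n}\,2^N\bigl(C\exp(-c\eta^Cn)\bigr)^{\eta N}.$$
This tends to zero when $A'$ is large. By Hoeffding's inequality, the class frequencies are then also within $\eta$ of $w^*$ with high probability.

Finally, $\log\sum_kw_kP_{y,k}(x)=\max_k\log P_{y,k}(x)+O(1)$. A typical site of class $i$ therefore contributes $\max_k\ell_{ik}+O(\eta n)$ to $\log L$, and every site contributes $O(n)$. ∎

**Proof of Lemma 4.1.** (i) Let $n_1\le n/2$ be the number of cherries. Exactly $n_1-2$ internal nodes have no leaf neighbor. If a leaf belongs to no near pair, its neighbor is adjacent to two such nodes. These connections form a forest on those $n_1-2$ nodes, so fewer than $n/2$ leaves belong to no near pair.

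Each leaf belongs to at most four near pairs. A maximal matching of near pairs therefore has at least $(n/2)/8$ members. Suppose that two of their paths share a node. That node is adjacent to a leaf of each pair, and its third neighbor is adjacent to the other two leaves. This forces $n=4$.

(ii) Root the tree at a leaf. While the root component has more than $M$ nodes, choose a lowest node in it with at least $M/2$ descendants, counting itself. This node has at most $M$ descendants. Delete the edge above it. Each deletion removes at least $M/2$ of the $2n-2$ nodes. ∎

**Proof of Lemma 4.2.** Condition on the shape, lengths and parameter. Fix $j$ disjoint pairs of leaf positions. Let $E_i$ be the event that each of the first $i$ pairs carries labels within distance $2D$ in $\tau^*$.

Given a labelling in $E_i$, exchange the second label of pair $i$ with the label at any of the $n-2j$ positions outside all the pairs. The result lies in $E_{i-1}$ and has at least $1/\lambda$ times the weight. Each result arises in at most $3\cdot4^D$ ways, because at most that many labels are within distance $2D$ of the first label of pair $i$. Hence
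$$\nu(E_i)\le\frac{3\cdot4^D\lambda}{n-2j}\,\nu(E_{i-1}).$$
At most $nM$ pairs of positions lie in a common block. A union bound over at most $(enM/j)^j$ choices of $j$ pairs gives the claim. ∎

**Proof of Lemma 4.3.** Delete the edges between blocks. By Lemma 3.1, $\log P_{y,k}(x)$ is within $Cn/M$ of a sum of block terms. Each term has size at most $CM$ and depends only on the leaves of its block.

On an uncrowded block, Lemma 3.2(ii) shows that $P_1^*$ and $P_2^*$ have marginals within total variation distance $4M\theta^D$. If $X$ blocks are crowded, then
$$\Psi\le\tfrac12(\ell_{11}-\ell_{12}+\ell_{22}-\ell_{21})\le\max_k|\ell_{1k}-\ell_{2k}|\le C\bigl(n/M+nM^2\theta^D+MX\bigr).$$
Choose $M=O(1/\eta)$ and $D=O(\log(1/\eta))$ so that the first two terms contribute at most $\eta n/2$. Then $\Psi\ge\eta n$ implies $X\ge j:=\lceil c\eta^2n\rceil$.

Exchanging two labels has the effect of changing two entries of each site, so it changes $L^\beta$ by a factor of at most $e^{Cb}$. Choose $c_1$ so that this is at most $\sqrt n$. Since $M4^D$ is polylogarithmic, Lemma 4.2 bounds the probability by $e^{-j}$. ∎

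**Proof of Lemma 4.4.** Fix at least $n/16$ disjoint near pairs of $\tau^*$. Let $S(x)$ count those on which $x$ agrees, and let $S_k(y)$ be its mean under $P_{y,k}$.

Two leaves joined by a path of length $t$ agree with probability $\sum_a\pi(a)e^{r_ktQ}(a,a)$. By the spectral decomposition of a reversible matrix, this is strictly decreasing in $r_kt$. Thus $S_k(y)$ decreases in $k$. In $y^*$ the paths have lengths in $[2f,3g]$, so for some constant $\delta>0$,
$$S_i(y^*)-S_{i+1}(y^*)\ge3\delta n\qquad(1\le i<K).$$

Write $D_{ik}=\mathrm{KL}(P_i^*\|P_{y,k})$. Suppose that $|S_k(y)-S_i(y^*)|\ge\delta n$. By Lemma 3.2, the event $E=\{|S-S_i(y^*)|\le\delta n/2\}$ has $P_i^*(E)\ge1/2$ and $P_{y,k}(E)\le e^{-cn}$. Therefore, for a constant $\kappa>0$,
$$D_{ik}\ge P_i^*(E)\log\frac1{P_{y,k}(E)}-\log2\ge\kappa n.\tag{4}$$

Now $F(y^*)-F(y)=\sum_iw_i^*\min_kD_{ik}$. Put $\varepsilon=\kappa\min_iw_i^*/2$, and suppose that $F(y)\ge F(y^*)-\varepsilon n$. Each class $i$ then has a category $k(i)$ with $D_{i,k(i)}\le\kappa n/2$. By (4), $S_{k(i)}(y)$ is within $\delta n$ of $S_i(y^*)$. It follows that $k(1)<\dots<k(K)$, so $k(i)=i$. Hence (4) applies to every $k\ne i$, and
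$$\Psi(y)=\min_{i\ne k}(D_{ik}-D_{ii})\ge\kappa n/2.$$

On a small box around $y^*$ we have $F\ge F(y^*)-\varepsilon n/2$. By (2) and (3),
$$\mu_\beta(\Psi<\kappa n/2)\le n^{2n}e^{-b\varepsilon n/4}.$$
Take $C_1=12/\varepsilon$. ∎

**Proof of Lemma 5.1.** The function $\Lambda$ is entire in $t$. On compact subsets of $(0,\infty)^d$ it is bounded away from zero, uniformly in the messages. Hence $G$ is real analytic on $(0,\infty)^d$.

We first show that $G$ is not constant. Send the lengths of the side edges to infinity. Then $\Lambda$ converges, uniformly in the messages, to $W_t(x_u,x_v)$, where $t$ now denotes the total length of the path. Put $H(t)=\mathbb E\log W_t(x_u,x_v)$. If $G$ were constant, then $H(r_kt)-H(r_lt)$ would be constant for $t>0$. Since $H(t)\to0$ as $t\to\infty$, that constant would be zero. Thus $H$ would be invariant under scaling by $r_l/r_k\ne1$, and so identically zero. But $H(t)\to-\infty$ as $t\to0$, because $\Pr(x_u\ne x_v)>0$ and $W$ is bounded above. This is a contradiction.

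It follows that at each point, some derivative of $G$ of positive order is nonzero. The allowed laws of $(x_u,x_v,z,z')$ form a weakly compact set. Each derivative of $G$ is jointly continuous in this law, in $\xi$ and in $t\in[f,g]^d$. By compactness, there are $p$ and $c$ such that always
$$\max_{1\le|\alpha|\le p}|\partial^\alpha G(t)|\ge c.$$
The derivatives of order $p+1$ are also uniformly bounded.

For $u\in[0,1]^d$, the Taylor polynomial of degree $p$ of $u\mapsto G(t+hu)-G(t)$ has a coefficient of size at least $ch^p$. All norms on this finite-dimensional space of polynomials are equivalent, so its supremum norm is at least $c'h^p$. The remainder is $O(h^{p+1})$, which proves the claim for small $h$. ∎

**Proof of Lemma 5.2.** Fix the topology and parameter. Let $D$ be an integer to be chosen below, and take blocks with $M=2^{D+11}$. Call the edges between blocks *cut edges*.

*Choosing gadgets.* At most $n/(5M)$ blocks meet more than 40 cut edges, and they contain at most $n/5$ leaves. The number of leaves within distance $D+3$ of an endpoint of a cut edge is at most $(8n/M)\cdot3\cdot2^{D+3}<n/10$. By Lemma 4.1, at least $n/5$ other leaves belong to near pairs.

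We can therefore choose $I\ge n/(5M)$ gadgets in distinct blocks. Each of these blocks meets at most 40 cut edges, all at distance at least $D$ from its gadget. Fix all lengths outside the gadgets, and let $t^j$ be the vector of lengths in gadget $j$.

*Separating gadgets.* The other gadgets affect the messages into gadget $j$ only through those 40 cut edges. Passing a partial likelihood vector along an edge applies a matrix with entries in $[c,1]$, and then multiplies entrywise by a positive vector. The first operation has an image of bounded Hilbert diameter and is a contraction by Birkhoff's theorem. The second preserves Hilbert distance.

Change the inputs at the cut edges one at a time. Increasing $\theta<1$ if necessary, we see that any change of lengths in the other gadgets moves each message by at most $C\theta^D$ in Hilbert distance. The numerator and denominator of $\Lambda$ are linear in each message, with positive coefficients. Hence $\log\Lambda$ also changes by at most $C\theta^D$.

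Start with all gadget lengths equal to $f$, and change the gadgets to their actual lengths one at a time. At each step, replace the current messages by those of the starting configuration. Summing the errors and averaging over site patterns gives
$$F^0=\text{const}+\sum_{j=1}^I\phi_j(t^j)+O(I\theta^D),\qquad F^{ik}=\text{const}+\sum_{j=1}^I\phi'_j(t^j)+O(I\theta^D).\tag{5}$$
The functions $\phi_j,\phi'_j$ are $C$-Lipschitz. Moreover $\phi_j-\phi'_j=w_i^*G_j$, where $G_j$ is as in Lemma 5.1 for the categories $i$ and $k$. The hypothesis of that lemma holds because any two leaves differ with probability at least $c$ under $P_i^*$.

*One gadget.* Let $\rho,\rho'$ be the probability densities obtained by tilting the prior density of $t^j$ by $e^{b\phi_j}$ and $e^{b\phi'_j}$. Put $V=\frac12\log(\rho'/\rho)$. This equals $-\frac12bw_i^*G_j$ plus a constant, and
$$1-\int\sqrt{\rho\rho'}=\frac12\int\rho\,(1-e^V)^2.$$

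Take a cube of side $1/b$ in $[f,g]^d$ that contains a maximizer of $\phi_j$. On it, $\rho\ge c$. By Lemma 5.1, $|V|\ge cb^{1-p}$ at some point of the cube. Since $V$ is $Cb$-Lipschitz, $|V|\ge cb^{-p}$ on a subcube of side $cb^{-p}$. As $d\le5$, we obtain
$$\int\sqrt{\rho\rho'}\le1-cb^{-7p}.$$

*Combining gadgets.* By (5) and the independence of lengths under the prior, integration over the gadget lengths gives
$$\frac{\int e^{b(F^0+F^{ik})/2}}{\bigl(\int e^{bF^0}\int e^{bF^{ik}}\bigr)^{1/2}}\le\exp\bigl(CbI\theta^D-cIb^{-7p}\bigr).$$
Choose $D=O(\log b)$ so that the first term of the exponent is at most half the size of the second. Then $M\le b^C\le n$, and the right side is at most $\exp(-nb^{-C_2})$ for a suitable $C_2$.

This bound is uniform in the topology, the parameter and the remaining lengths. Integrating over them and applying the Cauchy-Schwarz inequality proves the lemma. ∎

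**Proof of Theorem 5.3.** Take $C_0$ large, and assume (2). Lemmas 4.3 and 4.4 give (i) and (ii), and hence also (iii) for hot and cold $\beta$. By Lemma 3.1, a $(\log^{-C_0}n)$-local move changes $\Psi$ by less than $\eta n$. This gives (iv).

It remains to prove (iii) for $c_1\log n\le b\le C_1\log n$. If $y\in\mathcal B$, then $F(y)=F^0(y)$, and $\ell_{ii}-\ell_{ik}\le2\eta n$ for some $i\ne k$. For that pair,
$$F(y)\le\tfrac12\bigl(F^0(y)+F^{ik}(y)\bigr)+\eta n.$$
Since $F\ge F^0$ and $F\ge F^{ik}$ everywhere,
$$\int e^{bF}d\mu_0\ge\Bigl(\int e^{bF^0}d\mu_0\int e^{bF^{ik}}d\mu_0\Bigr)^{1/2}.$$
Summing over the pairs $i\ne k$ and using (2) and Lemma 5.2, we get
$$\mu_\beta(\mathcal B)\le K^2\exp\bigl(3b\eta n-nb^{-C_2}\bigr).$$
Our choice $A=C_2+2$ makes $b\eta=o(b^{-C_2})$. The bound is therefore at most $e^{-\gamma}$. ∎

**Proof of Corollary 5.4.** At any fixed time in equilibrium, except with probability $me^{-\gamma}$, all coordinates avoid $\mathcal B$, the hot ones lie in $\mathcal H$, and the cold ones lie in $\mathcal C$. While this holds, no replica changes phase. A union bound over time gives (i).

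For (ii), put $p_i=\mu_{\beta_i}(\mathcal C)$ and choose $i$ with $p_i\le1/2\le p_{i+1}$. The acceptance probability of the swap between these temperatures is one minus the total variation distance between $\mu_{\beta_i}\otimes\mu_{\beta_{i+1}}$ and $\mu_{\beta_{i+1}}\otimes\mu_{\beta_i}$. It is thus at most $p_i+1-p_{i+1}$. If it is at least $e^{-\gamma/2}$, then one of the two coordinates lies in $\mathcal C$ with probability in $[\varepsilon,1-\varepsilon]$, where $\varepsilon=e^{-\gamma/2}/2$.

Let $j$ be a median of the number of other coordinates in $\mathcal C$. The event that at most $j$ coordinates in all lie in $\mathcal C$ has $\Pi$-mass at least $\varepsilon/2$, and so does its complement. Let $E$ be whichever of the two has mass at most $1/2$.

The sampler can leave $E$ only if some coordinate visits $\mathcal B$. Started from $\Pi(\cdot\mid E)$, it does so within $s$ steps with probability at most $4m(s+1)e^{-\gamma/2}$. It has not mixed while this is below $1/4$. ∎

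**Proof of Lemma 6.1.** Let $\mathsf P$ be the transition kernel. Stationarity gives $\nu\mathsf P\le\Pi/\Pi(\mathcal D^m)$, and the right side equals $\nu$ on $\mathcal D^m$. The distance between $\nu\mathsf P$ and $\nu$ is therefore the probability of leaving $\mathcal D^m$ in one step. This is at most $\sum_i\mu_{\beta_i}(\mathcal L\mid\mathcal D)$. Now use the triangle inequality and the fact that $\mathsf P$ contracts total variation distance. ∎

**Proof of Theorem 6.2.** Put $\varepsilon=1/\log R$. In this proof, $c$ and $C$ depend only on $q$ and $K$, while $O_R(\cdot)$ may also depend on the rates and the prior. Add $n\log q$ to every site log-likelihood, so that the uniform law on patterns scores zero. Define
$$\Delta=\ell_{11}-\ell_{12},\qquad\mathcal D=\{\Delta\le0\},\qquad\mathcal L=\{-\varepsilon n\le\Delta\le0\}.$$
We show that $\mu_\beta(\mathcal L\mid\mathcal D)\le n^{-cn}$ for every $\beta$.

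*States in $\mathcal L$ have low likelihood.* Call an edge *short* if its length is at most $R^{-1/2}$. Group the leaves into clusters connected by short edges, and let $\chi(y)$ be $n$ minus the number of clusters.

On every edge, $W_t\le qW_{Rt}$. On a short edge with unequal symbols, $W_t\le qR^{-1/2}W_{Rt}$. A cluster of $j$ leaves contains $\lfloor j/2\rfloor\ge(j-1)/2$ edge-disjoint short-edge paths between distinct leaves: pair the leaves so as to minimize the total length of the paths. Under $P_1^*$, the ends of each path differ with probability at least $(1-1/q)(1-e^{-2})>1/3$. When they differ, every term of (1) has a change on that path. Comparing terms gives
$$\Delta\le2n\log q-\tfrac1{12}\chi\log R.\tag{6}$$

For $k\ge2$, deleting all edges that are not short changes the log-likelihood by at most $Cne^{-\sqrt R}$. A cluster of one leaf then scores zero. A cluster of $j\ge2$ leaves scores between $-j\log2$ and $j\log q$, since each pendant factor lies in $[1/2,q]$. Hence
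$$|\ell_{ik}|\le C(\chi+\varepsilon n)\qquad(k\ge2).\tag{7}$$

On $\mathcal L$, (6) gives $\chi\le C\varepsilon n$, and then (7) gives $|\ell_{11}|\le C\varepsilon n$. For $i\ge2$, nonnegativity of relative entropy and (7) at $y^*$ give $\ell_{i1}(y)\le\ell_{ii}(y^*)\le C\varepsilon n$. Thus $F\le C\varepsilon n$ on $\mathcal L$.

*States in $\mathcal L$ are rare.* Deleting an edge cannot decrease the mean log-likelihood of a uniform pattern. Indeed, the ratio of the likelihoods before and after deletion is $1+e^{-t}(q\,z\cdot z'-1)$, where $z,z'$ are the normalized partial likelihoods of the two sides. These are independent, and by symmetry their means are the uniform vector. The ratio therefore has mean one, and Jensen's inequality applies.

At rate 1, an isolated near pair has path length at most 6. Its mean score under a uniform pattern is thus at most $-64\kappa$, for some $\kappa=\kappa(q)>0$. Divide $y$ into blocks, of which $X$ are $D$-crowded. Deleting a cut edge lowers the score by at most $\log q$, and a crowded block scores at most $M\log q$. In each other block, use Lemma 3.2(ii) to replace the pattern by a uniform one, and then delete all edges outside the disjoint near-pair paths of Lemma 4.1 that lie within the block. At least $n/16-4n/M-MX$ paths remain, so
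$$\ell_{11}\le-4\kappa n+C(n/M+MX)+O_R(nM^2\theta^D).$$

Choose $M$, independent of $R$, with $C/M\le\kappa$. Then choose $D$ so that the last term is at most $\kappa n$. Now $\ell_{11}\ge-\kappa n$ implies $X\ge2c_2n$, where $0<c_2<1/10$ depends only on $q$ and $K$. Lemma 4.2 with $\lambda=1$ gives
$$\mu_0(\ell_{11}\ge-\kappa n)\le n^{-c_2n}.\tag{8}$$
For large $R_0$, this event contains $\mathcal L$.

*Two subsets of $\mathcal D$.* First take the states with all lengths in $[1,2]$ and $\ell_{11}<-\kappa n$. By (8), they have prior mass $e^{-O_R(n)}$. By (7), they satisfy $F\ge-C\varepsilon n$ and, for large $R_0$, lie in $\mathcal D$.

Next take at least $n/16$ disjoint near pairs of $\tau^*$, and form a state $y^\circ$ in which they are cherries. Give their pendant edges length $t_0/R$, where $\zeta=e^{-2t_0}=e^{-6}/(2Kq^2)$. Give all other edges length 2.

For one such pair, $Y=q\mathbf 1_{x_u=x_v}-1$ has mean at least $e^{-6}/K$ under the true mixture. After the long edges are deleted, the pair's mean score in category 2 is
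$$\mathbb E\log(1+\zeta Y)\ge\zeta e^{-6}/K-\zeta^2q^2=\zeta e^{-6}/(2K).$$
For large $R_0$ we thus have $F(y^\circ)\ge2c_3n$, with $c_3=c_3(q,K)>0$. Also $\chi(y^\circ)\ge n/16$, so $\Delta(y^\circ)\le-n$ by (6). A small box around $y^\circ$ lies in $\mathcal D$, satisfies $F\ge c_3n$, and has prior mass at least $n^{-2n}$.

*Comparing masses.* Assume (2) with $A=1$. The bounds above give
$$\mu_\beta(\mathcal L\mid\mathcal D)\le\min\Bigl\{n^{-c_2n}e^{C\varepsilon bn+O_R(n)},\ n^{2n}e^{-(c_3-C\varepsilon)bn}\Bigr\}.$$
Choose $R_0$ so large that $C\varepsilon\le c_2c_3/24$. If $b\le(6/c_3)\log n$, the first term is at most $n^{-c_2n/2}$. Otherwise the second is at most $n^{-n}$.

For a small constant $\delta$, a $\delta$-local move changes $\Delta$ by less than $\varepsilon n$, so Lemma 6.1 applies. From its starting law, the cold chain lies in $\mathcal D$ with probability at least $1/2$ at each time $s\le n^{c_2n/2}/(2m)$. But $\Psi\le\Delta$, so $\mu_1(\mathcal D)\le n^{-n}$ by Lemma 4.4. ∎

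**Proof of Theorem 6.3.** We apply Lemmas 3.1 and 3.2 only to categories $k<K$, so no constant depends on $r_K$. For the last category, $|W_{r_Kt}-1|\le Ce^{-cr_K}$. Our assumption on $r_K$ therefore gives
$$\bigl|\log\bigl(P_{y,K}(x)/\pi^n(x)\bigr)\bigr|\le1/(mnN)\qquad\text{for all }y,x.\tag{9}$$

Let $k<K$, and count agreements on disjoint near pairs of $y$. The means of this count under $P_{y,k}$ and $\pi^n$ differ by at least $cn$, and it is concentrated under both laws. So there is an event $E$ for which $P_{y,k}(E)$ and $\pi^n(E^c)$ are both exponentially small. Applying Cauchy-Schwarz on $E$ and on $E^c$ gives a constant $\kappa>0$ with
$$\sum_x\sqrt{P_{y,k}(x)\pi^n(x)}\le e^{-\kappa n}.\tag{10}$$

Put $\varphi(y,x)=\max_{k<K}\log(P_{y,k}(x)/\pi^n(x))$ and $u(x)=\mu_0(\varphi(\cdot,x)\ge-\kappa n)$. By (10) and Markov's inequality,
$$\sum_x\pi^n(x)u(x)\le Ke^{-\kappa n/2}.$$
The prior is invariant under relabelling, so $u(x)$ depends only on the empirical distribution of $x$.

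Take $c$ small. By Lemma 3.2 and (9), with high probability the empirical distribution of every site is within a small constant of $\pi$. By the method of types, the patterns that share the empirical distribution of any one site then have $\pi^n$-mass at least $Ke^{-\kappa n/4}$. Hence $u(x^j)\le e^{-\kappa n/4}$ for all $j$.

Define
$$\Phi(y)=\max_j\varphi(y,x^j),\qquad\mathcal D=\{\Phi\le-\kappa n/2\},\qquad\mathcal L=\{-\kappa n\le\Phi\le-\kappa n/2\}.$$
Then $\mu_0(\Phi\ge-\kappa n)\le Ne^{-\kappa n/4}$. Take $c\le\kappa/20$. By (9), uniformly on $\mathcal D$,
$$L(y)=\bigl(1+O(1/(mn))\bigr)\prod_jw_K\pi^n(x^j).\tag{11}$$

It follows that the law $\nu$ of Lemma 6.1 is within $o(1)$ of $\mu_0^{\otimes m}$, and that $\mu_\beta(\mathcal L\mid\mathcal D)\le2Ne^{-\kappa n/4}$ for all $\beta$. For small $\delta$, a $\delta$-local move changes $\Phi$ by less than $\kappa n/2$. Lemma 6.1 now bounds the distance in (ii) by $o(1)+2smNe^{-\kappa n/4}=o(1)$.

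For (i), with high probability at least $w_1N/2$ sites have class 1. By (10) and Markov's inequality, with high probability each of them satisfies $P_1^*(x^j)\ge e^{\kappa n}\pi^n(x^j)$. On a small box around $y^*$, these sites have likelihood at least $w_1e^{\kappa n/2}\pi^n(x^j)$. By (9), every other site has likelihood at least $w_K\pi^n(x^j)/2$. By (3) and (11),
$$\mu_1(\mathcal D)\le n^{2n}C^Ne^{-\kappa w_1nN/4}=o(1)$$
when $N\ge C\log n$ with $C$ large. Since $\mu_0(\mathcal D)=1-o(1)$, this proves (i). No step used $f<g$. ∎

**Proof of Corollary 6.4.** Keep the notation of the last proof. All but an exponentially small fraction of topologies lie in $\mathcal D\setminus\mathcal L$, and their SPR neighbors lie in $\mathcal D$. By (11), the one-step laws of the two walks from such a topology are within total variation distance $O(1/n)$. Both are supported on a set of diameter at most two, so their transportation distance is also $O(1/n)$. The claim follows from the triangle inequality. ∎
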